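# Forward stagewise regression has no small criterion

Claude

*Autonomous unpublished manuscript*

**Abstract:** The lasso is defined by an optimization problem. Forward stagewise regression, the small-step limit of least squares boosting, is defined by an algorithm. Hastie, Taylor, Tibshirani & Walther (2007) left open whether the points on its path, or the zero-residual solution at its end, can be characterized as the lasso solutions can. We show that they cannot. With suitable standardized predictors, forward stagewise runs any recurrent ReLU network exactly, for exponentially many iterations, and returns the output as a regression coefficient. Two consequences need no unproved assumption. A semialgebraic criterion for forward stagewise with $p$ predictors, convex or not, requires size $2^{\Theta(p)}$ in the worst case. Deciding whether a variable is selected is EXPTIME-complete. We also show that approximating the final coefficients to within 90% relative error is PSPACE-hard, both for forward stagewise and for boosting with any learning rate in $(0,1]$.

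## 1. Introduction

Let $X$ be an $N\times p$ matrix with columns $\mathbf x_1,\dots,\mathbf x_p$, and let $y\in\mathbb R^N$. We call $X$ *standardized* if its columns have mean zero and a common length. The lasso (Tibshirani 1996) estimates the regression coefficients by solving
$$\min_\beta\|y-X\beta\|^2\quad\text{subject to}\quad\|\beta\|_1\le \ell. \tag{1}$$
When $y$ can be fitted exactly, its path ends at a zero-residual solution of least $L_1$ norm. The path can have exponentially many pieces (Mairal & Yu 2012). Even so, every point on it solves the small problem (1), and can be found in polynomial time (Kozlov, Tarasov & Khachiyan 1979).

Algorithm 1 is the linear-model form of boosting. The version LS-Boost($\nu$) is due to Friedman (2001), and for $\nu=1$ it is matching pursuit (Mallat & Zhang 1993). The limit of $FS_\epsilon$ as $\epsilon\downarrow0$ is called *forward stagewise*, or $FS_0$.

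---
**Algorithm 1** *Boosting for linear regression*

1. Set $\beta=0$ and $r=y$.
2. Choose $j$ to maximize $|\mathbf x_j^Tr|$.
3. Put $\alpha=\epsilon\,\mathrm{sign}(\mathbf x_j^Tr)$ for $FS_\epsilon$, or $\alpha=\nu\,\mathbf x_j^Tr/\|\mathbf x_j\|^2$ for LS-Boost($\nu$).
4. Add $\alpha$ to $\beta_j$, subtract $\alpha\mathbf x_j$ from $r$, and return to step 2.
---

Efron, Hastie, Johnstone & Tibshirani (2004) gave conditions under which forward stagewise and the lasso agree. In the discussion of their paper, Knight asked what forward stagewise optimizes in general. Hastie et al. (2007) answered with a differential equation whose moves are locally optimal, the *monotone lasso*. They pointed out two gaps in this answer. They had no optimization problem for a single point of the path, and for $p>N$ they could not say which zero-residual solution is reached.

Our main result is that neither gap can be filled by anything resembling (1). The reason is that forward stagewise can carry out an arbitrary computation of exponential length.

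Section 2 sets up the path and reviews earlier work. Section 3 gives the simulation theorem. Section 4 deduces that criteria must be exponentially large, and Section 5 treats exact and approximate computation. Section 6 returns to Knight's question. The two longer proofs are in the Appendix.

## 2. Background: Forward Stagewise as Steepest Descent

Freund, Grigas & Mazumder (2017) observed that Algorithm 1 is a subgradient method for the function $r\mapsto\|X^Tr\|_\infty$. We use the continuous-time form of this fact. Throughout, $\|\cdot\|$ is the Euclidean norm, $e_i$ is a coordinate vector, and $x_+=\max(x,0)$.

**Definition 1.** *Given finitely many vectors $a_j$, let $f(z)=\max_ja_j^Tz$, and call $a_j$ active at $z$ if it attains the maximum. A descent path is a curve*
$$z(t)=z(0)-\int_0^t\sum_j\theta_j(t')a_j\,dt',$$
*where for almost every $t$ the weights $\theta_j(t)\ge0$ sum to one and are carried by vectors active at $z(t)$.*

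The next lemma is standard; part (a) is the usual monotonicity argument (Brezis 1973).

**Lemma 1.** *(a) If $z$ is a descent path and $\hat z$ is any Lipschitz curve, with velocity $-\hat v$, then almost everywhere*
$$\frac{d}{dt}\tfrac12\|z-\hat z\|^2\le[\hat v^Tz-f(z)]+[f(\hat z)-\hat v^T\hat z]. \tag{2}$$
*In particular, the curve $z$ is determined by $z(0)$.*

*(b) A descent path exists from every point and has finitely many linear pieces, which start at distinct active sets. Its right velocity is $-v$, where $v$ is the shortest vector in the convex hull of the active $a_j$.*

*Proof.* For (a), let $-v$ be the velocity of $z$. Expand $-(v-\hat v)^T(z-\hat z)$, and use $v^Tz=f(z)$ and $v^T\hat z\le f(\hat z)$. If $\hat z$ is also a descent path, neither bracket is positive.

For (b), the shortest vector satisfies $a_j^Tv\ge\|v\|^2$ for all active $j$, with equality for those that carry weight in $v$. Motion with velocity $-v$ keeps the latter active until some $a_k$ with $a_k^Tv<\|v\|^2$ catches up. The new hull contains $v$ and $a_k$, so its shortest vector is strictly shorter. Hence no active set recurs. □

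A *forward stagewise path* is a descent path $r(t)$ for the signed columns $\pm\mathbf x_j$, with $r(0)=y$. The coefficient $\beta_j(t)$ is the integrated weight of $\mathbf x_j$ minus that of $-\mathbf x_j$, and $t$ is $L_1$ arc-length. The direction in Lemma 1(b) is the monotone lasso move of Hastie et al. (2007, equation (18)).

The path ends at the first time $L$ with $X^Tr=0$. This takes at most $3^p$ pieces, since before then a column and its negative are never both active. We write $\hat\beta=\beta(L)$, and keep $r$ and $\beta$ constant afterwards. The residuals are unique. Ties may leave some freedom in $\beta$, and our results hold however ties are resolved.

Suppose the columns have length at most $R$, and let $r_\epsilon$ be the linearly interpolated residual of $FS_\epsilon$. The first bracket in (2) is then at most $0$ and the second at most $2R^2\epsilon$, so
$$\|r_\epsilon(\ell)-r(\ell)\|^2\le4R^2\epsilon\ell. \tag{3}$$

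Earlier negative results exclude particular characterizations. Hastie et al. (2007) refuted two candidate criteria. Vogt (2018) showed that boosting can miss a sparse solution that the lasso recovers. Gunasekar, Lee, Soudry & Srebro (2018) identified the zero-residual solution chosen by mirror descent, and reported that they could not do so for steepest descent in a general norm, which includes forward stagewise. For other methods and models, Dauber, Feder, Koren & Livni (2020) and Vardi & Shamir (2021) gave obstructions to describing an algorithm by a regularizer.

Several algorithms are known to encode PSPACE computations. They include simplex methods (Adler, Papadimitriou & Rubinstein 2014, Fearnley & Savani 2015) and online gradient descent on cyclically presented data (Chatziafratis, Roughgarden & Wang 2019). The last paper is closest to ours, and our erase and copy operations are in the spirit of its gadgets. Our setting has no pivot rule to exploit and no outside source of repetition. The residual follows the gradient flow of a single norm, and by (2) two trajectories never move apart.

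We prove three things:

- forward stagewise nevertheless simulates recurrent networks exactly, for exponentially many iterations (Theorem 1);
- in the worst case it has no criterion of subexponential size, and it has no polynomial-time algorithm (Theorems 2 and 3);
- even a crude approximation of its final coefficients is PSPACE-hard, and the same holds for LS-Boost($\nu$) (Theorem 4).

## 3. Forward Stagewise and Recurrent Networks

A *ReLU circuit* computes a map $\Psi:\mathbb R^m\to\mathbb R^m$ by a sequence of operations $a+b$, $a-b$ and $a_+$. Up to a positive factor, this covers every ReLU network with rational weights, once a constant input is added to supply the biases.

**Theorem 1.** *Let $\Psi$ be a ReLU circuit, and let $F(x)$ be the first coordinate of its $2^n$-fold iterate at $x$. In time polynomial in $n$ and the size of $\Psi$, one can construct a standardized integer matrix $X$, a rational affine map $x\mapsto y(x)$ and an integer $\ell_0$ with the following property. For every $x\in[-1,1]^m$, every forward stagewise path for $(X,y(x))$ ends with zero residuals at some $L>\ell_0$, has $\beta_1$ nondecreasing, and satisfies*
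$$r_1(\ell_0)=\kappa F(x),\qquad \beta_1(\ell)=\kappa'F(x)_+\quad\text{for all }\ell\ge\ell_0. \tag{4}$$
*Here $\kappa,\kappa'>0$ do not depend on $x$. For fixed $\Psi$ we have $p=O(n)$. The pairwise correlations of the predictors can be made smaller in magnitude than any fixed positive number.*

The proof has three parts:

- circuits can be evaluated by projections onto half-spaces (Lemma 2);
- forward stagewise can perform an exponentially long list of such projections (Proposition 1);
- the design can be standardized without changing the path (Lemma 3).

**Definition 2.** *A program of length $2^n$ consists of nonzero vectors $v_1,\dots,v_k\in\mathbb Z^m$, not necessarily distinct, and a Boolean circuit computing a map $\sigma:\{0,\dots,2^n-1\}\to\{1,\dots,k\}$. It acts on a register $w\in\mathbb R^m$. At step $\tau$ it executes instruction $i=\sigma(\tau)$, the projection onto $\{v_i^Tw\le0\}$:*
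$$w\leftarrow w-\mu v_i,\qquad \mu=(v_i^Tw)_+/\|v_i\|^2 .$$
*We write $w^0$ and $w^{\rm end}$ for the initial and final registers, and $\mu_i$ for the sum of the $\mu$'s over all uses of instruction $i$.*

We call the coordinates of $w$ *cells*, and call a cell *empty* when it is zero. An instruction acting on an unused empty cell does nothing, so we may pad any list of instructions.

**Lemma 2.** *Given a ReLU circuit $\Psi$, one can find in polynomial time an integer $e\ge0$ and a list of instructions, with $\|v_i\|\le\sqrt2$, that maps $(x,0)$ to $(2^{-e}\Psi(x),0)$ for every $x$.*

*Proof.* Instruction $v$ followed by $-v$ projects onto the hyperplane $v^Tw=0$. So we can erase a cell, replace a cell by its positive part, and project onto $w_i=\pm w_j$. The last operation puts $(w_i\pm w_j)/2$ in cell $i$. Averaging with an empty cell *copies* a value, leaving half of it in both cells. Copying and then erasing the copy *halves* a cell.

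We keep each computed value in a cell, multiplied by a known power of $1/2$. To form $a\pm b$, copy both operands, halve until the two copies have the same factor, average them, and erase the second. To form $a_+$, copy and take the positive part. Each operation raises the largest exponent by at most three. At the end, copy the outputs to fresh cells and erase all others. Then copy them to the input cells, erase the rest, and equalize the factors by halving. □

**Proposition 1.** *Take a program of length $2^n$, put $T_0=2^{n+1}$, and let $T>T_0$ be an integer. In time polynomial in $\log T$ and the description of the program, one can construct an integer matrix $X_0$, an integer vector $y_0$ and a number $\kappa_0>0$ as follows. The matrix has at least two more columns than rows, and $\|X_0^Tr\|_\infty\ge\|r\|_\infty$ for all $r$. If $\|v_i\|\,\|w^0\|\le1/2$ for all $i$, then on every forward stagewise path for $X_0$ and $y=(w^0,y_0)$:*

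*(a) the first $m$ residuals equal $w^{\rm end}$ for $T_0\le t\le T-1$;*

*(b) for $i\le k$, the coefficient $\beta_i(t)$ is nondecreasing, and equals $\kappa_0\mu_i$ for all $t\ge T_0$;*

*(c) the path ends with zero residuals, and $T\le L\le T+13$;*

*(d) for $t\le T-1$ we have $\|r(t)\|\ge1$, and each of a fixed set of "main" columns has an inner product with $r(t)$ at least $5$ larger than that of every signed column outside this set.*

The proof is in Appendix A.1, and the idea is mechanical. Forward stagewise can imitate a particle sliding in a polyhedral cone under a constant force. One heavy coordinate moves steadily and measures time. Other coordinates are pressed against floors, so that they evaluate a ReLU circuit of the time. This circuit moves one wall after another against the register, and each wall performs a projection. The register pushes back on the clock, but this changes only the timing, so the computation is exact.

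**Lemma 3.** *Replace each column $\mathbf x_j$ by $h$ copies $(\mathbf x_j,q_{j1}),\dots,(\mathbf x_j,q_{jh})$ with $\sum_iq_{ji}=0$, and replace $y$ by $(y,0)$. The residual path becomes $(r(t),0)$. On any forward stagewise path for the new data, summing the coefficients over copies gives a path for the old data.*

*Proof.* At $(r,0)$ a copy is active exactly when its parent is. Splitting each weight equally among the copies therefore gives a descent path with residual $(r(t),0)$. By Lemma 1 every path has this residual, and the second claim follows. □

*Proof of Theorem 1.* The program repeats the list of Lemma 2 exactly $2^n$ times. It then copies cell 1 to a fresh cell $j$, and executes once an instruction $v=e_j$ that has its own index $i$. Start from $w^0=(x,0)/(4m)$. Since $\Psi$ is positively homogeneous, $w_1^{\rm end}=\kappa F(x)$ and $\mu_i=\kappa F(x)_+$ for a constant $\kappa>0$.

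Pad the list, and then the whole program, to lengths that are powers of two. Then $\sigma$ has a circuit of polynomial size. For fixed $\Psi$ it has size $O(n)$, while the numbers of cells and instructions are bounded. The construction in Appendix A.1 then has $O(n)$ columns. Apply Proposition 1 with $\ell_0=T_0$ and $T=T_0+1$. This gives (4) for $X_0$, with $\beta_i$ in place of $\beta_1$.

To standardize, choose integers $h\ge2$ and $R>\max_j\|\mathbf x_j\|$. The binary expansion of $R^2-\|\mathbf x_j\|^2$ gives an integer vector $q_j$ with that squared length, since a power of two is a square or a sum of two squares. Repeat every row of the data $h(h-1)$ times, which does not change the coefficient paths. Apply Lemma 3 with $q_{ji}=q_j\otimes(he_i-\mathbf 1)$, using separate rows for each $j$.

All columns now have squared length $h(h-1)R^2$. The new rows have zero residuals, which forces the $h$ copies of a column to have equal coefficients. Append the negative of every row to center the data, and list a copy of column $i$ first. The correlations are at most $\max_j\|\mathbf x_j\|^2/R^2+1/(h-1)$ in magnitude. □

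## 4. The Size of a Criterion

Some restriction on criteria is needed, since any estimator minimizes the distance to itself. We restrict only the operations used to write the criterion down. It may be nonconvex, and it may depend on $X$ in an arbitrary way.

**Definition 3.** *Fix $X$. Let $\xi$ be a vector of auxiliary variables and $\lambda$ a vector of tuning parameters, with at most $s$ coordinates in $(\beta,\xi,\lambda)$.*

1. *A **criterion of size $s$** is a problem*
$$\min_{\beta,\xi}J(\beta,\xi,\lambda,y)\quad\text{subject to}\quad(\beta,\xi,\lambda,y)\in C,$$
*where $J$ is a polynomial and $C$ is a Boolean combination of at most $2^s$ polynomial inequalities.*
2. *A **system of size $s$** is a list of at most $s$ equations and inequalities, each polynomial in $y$, in the coordinates of $(\beta,\xi,\lambda)$, and in the exponentials of those coordinates.*

*All polynomials have degree at most $2^s$ and arbitrary real coefficients. Let $\mathrm{Sol}(y)$ be the set of $\beta$ that occur in a solution for some $\lambda$.*

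*The criterion or system **describes forward stagewise** if, for every $y$, each point of $\mathrm{Sol}(y)$ lies on a forward stagewise path, and the closure of $\mathrm{Sol}(y)$ contains an endpoint $\hat\beta$. It **describes $\beta(\ell)$** if $\mathrm{Sol}(y)$ is always a nonempty set of possible values of $\beta(\ell)$.*

The first notion covers a characterization of the endpoint alone, and also one of the whole path under any indexing. The lasso, elastic net, group lasso, SCAD and best subset selection all have criteria of size polynomial in $p$. Systems cover the optimality conditions of convex problems involving entropies or real powers, such as those that arise for mirror descent.

**Theorem 2.** *There is a constant $c>0$ such that, for arbitrarily large $p$:*

1. *there is a standardized design with $N<p$ for which every criterion or system that describes forward stagewise has size at least $2^{cp}$;*
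2. *there are $\ell_0$, $N>p$ and a nonempty open set of $N\times p$ matrices, for each of which every criterion or system that describes $\beta(\ell_0)$ has size at least $2^{cp}$.*

*Conversely, for every design, forward stagewise is described by a criterion and by a system of size $O(p3^p)$.*

Part 2 shows that ties and rank deficiency are not the cause. The proof compares two counts. By Theorem 1, a coefficient can switch on and off doubly exponentially many times as $y$ moves along a line. A small description allows only exponentially many switches, by the following two results.

- (Renegar 1992.) Suppose $U\subset\mathbb R$ is defined by a formula with two blocks of at most $k$ quantified real variables, involving $M$ polynomials of degree at most $D$, where $M,D\ge2$. Then $U$ has a quantifier-free definition whose polynomials have number and degree at most $(MD)^{O(k^2)}$. Hence $U$ has at most $(MD)^{O(k^2)}$ connected components.
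- (Khovanskii 1991; see Gabrielov & Vorobjov 2004.) The common zero set in $\mathbb R^k$ of finitely many polynomials of degree at most $D$ in the variables and their exponentials has at most $2^{O(k^2)}(kD)^{O(k)}$ connected components.

*Proof of Theorem 2.* Take $\Psi(a,b)=(b-2|a|,\,b)$, and apply Theorem 1 at the inputs $(x,1)$ with $x\in[-1,1]$. This is the tent map, which Telgarsky (2016) used in a counting argument for network depth. With $K=2^n$, the function $F(x,1)$ alternates between $-1$ and $1$ at $2^K+1$ equally spaced points.

The column space of $X$ contains $y$, and by construction its dimension is at most $p-2$. Mapping it isometrically into the mean-zero vectors of $\mathbb R^{p-1}$ leaves the coefficient paths unchanged and gives $N<p$.

Given a description of size $s$, put
$$U=\{x\in[-1,1]:\ \beta_1>0\text{ for some }\beta\in\mathrm{Sol}(y(x,1))\}.$$
If $F\le0$, then $\beta_1$ vanishes along every path. If $F>0$, then every endpoint has $\hat\beta_1>0$. Thus $U=\{F>0\}$, which has at least $2^{K-1}$ components.

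For a criterion, $x\in U$ says that there exist $\lambda$ and a feasible $(\beta,\xi)$ with $\beta_1>0$, such that no feasible $(\beta',\xi')$ has a smaller objective. This formula has two quantifier blocks, so $U$ has at most $2^{O(s^3)}$ components.

For a system, add the conditions $\beta_1>0$ and $1-x^2\ge0$. Replace each $P\ge0$ by $P=\tau^2$ and each $P>0$ by $P\tau^2=1$, with a new variable $\tau$ each time. Then $U$ is a projection of a zero set in $O(s)$ variables, so it has at most $2^{O(s^2)}$ components.

In both cases $2^n=O(s^3)$. Since $p=O(n)$, part 1 follows.

For part 2, return to the matrix of Theorem 1 and append zero rows to the data until $N>p$. If every column moves by at most $\delta$, both brackets in (2) are at most $\delta\|y\|$. Hence $r(\ell_0)$ is continuous in $X$. For all nearby matrices, $r_1(\ell_0)$ still alternates in sign at the $2^K+1$ points. Repeat the count with the condition $(y-X\beta)_1>0$ in place of $\beta_1>0$.

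For the converse, let $a_j$ be the $2p$ signed columns. Introduce variables $\rho_k$ and $\Gamma_{kj}\ge0$ for $k\le3^p$, and abbreviate $r_k=y-\sum_{1\le i\le k}\sum_j\rho_{i-1}\Gamma_{ij}a_j$. Require
$$a_j^Tr_k\le\rho_k,\qquad \Gamma_{kj}(\rho_{k-1}-a_j^Tr_{k-1})=\Gamma_{kj}(\rho_k-a_j^Tr_k)=0,\qquad\rho_{3^p}=0,$$
and let $\beta$ be the signed total of the increments $\rho_{k-1}\Gamma_{kj}$. A column active at both ends of a segment is active throughout it, and no increment occurs once the correlations vanish. So every solution traces a complete forward stagewise path. By Lemma 1 a solution exists. Taking $J=0$ turns the system into a criterion. □

## 5. Complexity of the Solution

The next result excludes every efficient method of computing the solution, whether or not it comes from a criterion. Inputs are rational and written in binary.

**Theorem 3.** *For standardized designs, the following problems are EXPTIME-complete:*

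1. *given $\ell$, decide whether $r_1(\ell)>0$;*
2. *decide whether $\hat\beta_1\ne0$, given that all forward stagewise paths agree on the answer.*

*Neither problem has a polynomial-time algorithm.*

*Proof.* For membership, follow the at most $3^p$ pieces. The weights on a piece solve a quadratic program determined by the active set, so they can be chosen with polynomially many bits. The duration of a piece is a linear function of its initial residual, with coefficients of polynomial bit length. Thus $(r,\beta,t)$ is updated by a matrix of polynomial bit length. Bit lengths grow additively, and the total time is exponential.

For hardness, take a language in EXPTIME. It is decided by a machine with two binary stacks in $2^n$ steps, with $n$ polynomial in the input length. We let halting configurations be fixed points. Following Siegelmann & Sontag (1995), encode a stack $b_1b_2\cdots$ by $\zeta=\sum_i(2b_i+1)4^{-i}$, and put
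$$\mathrm{clip}(x)=x_+-(x-1)_+.$$
Then $\mathrm{clip}(4\zeta)$ indicates a nonempty stack, and $\mathrm{clip}(4\zeta-2)$ is its top bit. Pushing $b$ gives $(\zeta+2b+1)/4$, and popping gives $4\zeta-2b_1-1$.

Encode the state by indicators, with the accepting state first. Negation and conjunction are $1-a$ and $(a+b-1)_+$. An indicator $\chi$ selects a candidate stack value $\zeta'$ through $(\mathrm{clip}(\zeta')+\chi-1)_+$. Add a coordinate for the constant $1$ and clear denominators. One machine step is then a ReLU circuit, up to a positive factor.

For the initial configuration $x$ we have $F(x)>0$ if the machine accepts, and $F(x)=0$ otherwise. Theorem 1 gives both reductions. Finally, $\mathrm P\ne\mathrm{EXPTIME}$ by the time hierarchy theorem. □

The same statement therefore holds for locating a point on the steepest descent curve of a polyhedral norm.

Theorems 2 and 3 concern exact solutions, and the constants in (4) are extremely small. One might still hope for an approximate characterization, or for better behavior at a practical learning rate. We write LS-Boost($0$) for $FS_0$.

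**Theorem 4.** *From a quantified Boolean formula one can construct, in polynomial time, standardized rational data $(X,y)$ and a test point $x_*\in\{-1,1\}^p$ with the following property. For every $\nu\in[0,1]$, however ties are broken, LS-Boost($\nu$) converges to a zero-residual solution $\hat\beta\neq0$, and*
$$\frac{x_*^T\hat\beta}{\|\hat\beta\|_1}\ge0.99\ \text{ if the formula is true},\qquad\frac{x_*^T\hat\beta}{\|\hat\beta\|_1}\le-0.99\ \text{ if it is false}.$$

The proof is in Appendix A.2. Deciding such formulas is PSPACE-complete (Stockmeyer & Meyer 1973). Hence it is PSPACE-hard to find any $\beta$ with $\|\beta-\hat\beta\|_1\le0.9\|\hat\beta\|_1$, since the sign of $x_*^T\beta$ reveals the answer.

This also limits approximate criteria. Suppose such a $\beta$ were always obtained by minimizing an objective, computable in polynomial time from the data, over vectors with polynomially many bits. Binary search with an NP oracle would find a minimizer. We would then have $\mathrm{PSPACE}=\mathrm P^{\mathrm{NP}}$, and the polynomial hierarchy would collapse.

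## 6. What Problem Does Forward Stagewise Solve?

There is a simple criterion if the unknown is the entire path. It is an instance of the variational principle of Brezis & Ekeland (1976).

**Proposition 2.** *Let $\ell\le L$. Consider all paths from $y$ with arbitrary nonnegative weights on the signed columns, summing to one. The forward stagewise paths on $[0,\ell]$ are exactly the minimizers of the convex functional*
$$\|r(\ell)\|^2+2\int_0^\ell\|X^Tr(t)\|_\infty\,dt .$$

*Proof.* If the velocity is $-v$, the functional equals $\|y\|^2+2\int_0^\ell(\|X^Tr\|_\infty-v^Tr)\,dt$. The integrand is nonnegative, and vanishes exactly when the weights are carried by active columns. □

The lasso has a description in which the earlier part of the path can be forgotten. Theorem 2 shows that for forward stagewise, listing the pieces of the path is as economical as any description in Definition 3, up to a constant in the exponent.

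These are worst-case results. Our designs have entries of very different magnitudes, and the predictors in Theorem 4 are nearly collinear. By (3), fitted values on the training data are easy to obtain to moderate accuracy. Good approximate descriptions may well exist for random or structured designs, but they will have to use that structure.

## Appendix A: Proofs

### A.1. Proof of Proposition 1

All constants below are computable in polynomial time and have polynomially many bits.

*Step 1: sliding in a cone.* Let $c$ and $b_i\ne0$ be integer vectors in dimension $d'$. Put
$$\mathcal C=\{z:b_i^Tz\le0\ \text{for all }i\},\qquad B=\max_i\|b_i\|_1,\qquad M=d'\|c\|_1B^{d'},$$
where $c\ne0$. We claim that the descent path of the family $\{c\}\cup\{c+Mb_i\}$, started in $\mathcal C$, stays in $\mathcal C$. We also claim that its right velocity is the point of the tangent cone nearest to $-c$.

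At $z\in\mathcal C$, the active vectors are $c$ and those $c+Mb_i$ whose constraints are tight. The tight $b_i$ generate the polar of the tangent cone. So the nearest point is $-v$, where $v=c+\sum\eta_ib_i$ is shortest among all choices of $\eta_i\ge0$ on the tight constraints. Moreover $\|\sum\eta_ib_i\|\le\|c\|$, since this sum is the projection of $-c$ onto the polar cone.

We may take the $b_i$ with $\eta_i>0$ to be linearly independent. Their Gram determinant is at least $1$, so each lies at distance at least $B^{-d'}$ from the span of the others. Hence $\eta_i\le\|c\|B^{d'}$ and $\sum\eta_i\le M$. Thus $v$ lies in the hull of the active vectors, and is its shortest element. Lemma 1(b) now gives the velocity, and shows that the path remains in $\mathcal C$ for a further positive time. Since $\mathcal C$ is closed, the path never leaves it.

*Step 2: the clock.* We build functions $\bar g_1,\dots,\bar g_k:\mathbb R\to[0,1]$, called *gates*, by a ReLU circuit with inputs $1$ and $s$.

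Put $f_n=s$ and $f_{j-1}=\min(f_j,2^j-f_j)$ for $j=n,\dots,0$. Then $f_{-1}$ is the distance from $s$ to the integers if $s\in[0,2^n]$, and is negative otherwise. So $P=(4f_{-1}-1)_+$ lies in $[0,1]$. It vanishes outside the intervals $(\tau+\frac14,\tau+\frac34)$, $\tau=0,\dots,2^n-1$, and equals $1$ at their midpoints.

On such an interval, the binary digits of $\tau$ are the numbers $\tau_j$ in the recursion
$$s_n=s,\qquad \tau_j=\mathrm{clip}\big(4(s_{j+1}-2^j)\big),\qquad s_j=s_{j+1}-2^j\tau_j .$$
Feed them to the circuit for $\sigma$, using $1-a$ and $(a+b-1)_+$ for the Boolean operations. This gives functions $\chi_i$ that equal the indicator of $\sigma(\tau)=i$ on the interval. Define
$$\bar g_i=1-\big(P+\mathrm{clip}(\chi_i)-1\big)_+ .$$
For $s\in[\tau,\tau+1]$, all gates other than $\sigma(\tau)$ equal $1$, and that gate vanishes at $\tau+\frac12$. At integers and outside $[0,2^n]$, all gates equal $1$.

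*Step 3: the path evaluates the clock.* Replace the inputs $1,s$ by variables $u_0,u_1$. List the positive-part operations of the circuit as $u_i=\phi_i(u)_+$ for $i=2,\dots,d$, where $\phi_i$ is an integer linear form in $u_0,\dots,u_{i-1}$. Here $d$ is at most a constant times $n+k$ plus the size of a circuit for the indicators of $\sigma$. The gates become integer linear forms $g_i(u)$.

Call $u$ *consistent* if $u_0>0$ and all the equations $u_i=\phi_i(u)_+$ hold. In that case $g_i(u)=u_0\,\bar g_i(u_1/u_0)$.

Let $\Lambda\ge2$ be an integer bounding the $L_1$ norms of the coefficients of all these forms. Define, with the $G_j$ computed for $j=d,\dots,2$,
$$K=\Lambda^d,\quad G_j=1+2dK^2+K\sum_{i>j}G_i,\quad Q=K^2+\sum_{j=2}^d(G_j+K)^2,\quad H=8TQ.$$
Use the coordinates $z=(w,Hu_0,Hu_1,u_2,\dots,u_d)$, of dimension $d'=m+d+1$. Let $\mathcal C$ be the cone
$$u_i\ge0,\quad u_i\ge\phi_i(u)\quad(2\le i\le d),\qquad v_i^Tw\le g_i(u)\quad(1\le i\le k).$$
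After multiplication by $H$, each constraint has the form $b^Tz\le0$ with $b$ integral. Apply Step 1 with $c=(0,0,-H,G_2,\dots,G_d)$. Start from $w^0$ and the consistent $u$ with $(u_0,u_1)=(1,0)$, which gives a point of $\mathcal C$.

We claim that on $[0,T]$,
$$u\text{ is consistent},\qquad\|w\|\le\|w^0\|,\qquad|\dot u_0|,\ |\dot u_1-1|\le\frac1{8T}. \tag{5}$$
By continuity, it suffices to extend (5) a little beyond any time $t<T$ up to which it holds.

At time $t$ we have $u_0\ge7/8$ and $|v_i^Tw|\le1/2$. All gates but at most one equal $u_0$, so at most one gate constraint is tight. Call it $v^Tw\le g(u)$. If there is none, take $g=0$ and $v=v_1$ below.

Write $h=\dot u$. The tangent cone requires $h_i\ge D_i(h)$ for $i\ge2$, where $D_i(h)$ is the directional derivative of $(\phi_i)_+$ at $u$. It is one of $0$, $\phi_i(h)$ and $\phi_i(h)_+$. Given $h$, the shortest feasible register velocity is $\dot w=-(-g(h))_+\,v/\|v\|^2$. By Step 1, $h$ minimizes
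$$E(h)=H^2h_0^2+H^2(h_1-1)^2+\sum_{i\ge2}(h_i+G_i)^2+\frac{(-g(h))_+^2}{\|v\|^2}$$
subject to $h_i\ge D_i(h)$.

The feasible point with $(h_0,h_1)=(0,1)$ and equality in every constraint has $E\le Q$. So the minimizer has $|h_0|,|h_1-1|\le\sqrt Q/H\le1/(8T)$.

Now let $\hat h$ have the same first two coordinates as $h$, and equality in every constraint. Put
$$\Delta=h-\hat h,\qquad \epsilon_i=h_i-D_i(h)\ge0,\qquad \bar\epsilon=\sum_i\epsilon_i.$$
We have $|\Delta_i-\epsilon_i|\le\Lambda\max_{j<i}|\Delta_j|$. Induction on $i$ gives
$$|\Delta_i-\epsilon_i|\le K\sum_{j<i}\epsilon_j,\qquad|\Delta_i|,\,|g(\Delta)|\le K\bar\epsilon,\qquad|\hat h_i|,\,|g(\hat h)|\le2K .$$
By convexity, and since $\|v\|\ge1$,
$$
\begin{aligned}
E(h)-E(\hat h)&\ge2\sum_{i\ge2}(\hat h_i+G_i)\Delta_i-4K^2\bar\epsilon\\
&\ge2\sum_j\epsilon_j\Big(G_j-K\sum_{i>j}G_i-2dK^2\Big)=2\bar\epsilon .
\end{aligned}
$$
Since $h$ is the minimizer, $\bar\epsilon=0$. Thus $h_i=D_i(h)$ for all $i\ge2$.

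The velocity is constant for a short time and the circuit is piecewise linear, so $u$ remains consistent for a short time. If $\dot w\ne0$, the gate constraint remains tight. Then $v^Tw=g(u)\ge0$, and $\|w\|$ does not increase. This proves (5).

*Step 4: the register runs the program.* By (5), $\dot u_1u_0-\dot u_0u_1\ge\frac{49}{64}-\frac9{64}>0$. So $s=u_1/u_0$ increases strictly, and it is at least $2^n$ at time $T_0$.

While $s\in[\tau,\tau+1]$, only gate $i=\sigma(\tau)$ can be tight. The register moves only in the direction $-v_i$, and only when $v_i^Tw=g_i(u)\ge0$. At $s=\tau+\frac12$ it must satisfy $v_i^Tw\le0$. Hence it stays fixed if it starts in this half-space, and otherwise stops exactly on the boundary. This is instruction $i$. It follows that $w=w^{\rm end}$ on $[T_0,T]$.

Let $a_j$ denote the vectors of the family, with those of the gate constraints listed first. For $i\le k$ the register part of $a_i$ is $MHv_i$, and the other vectors have register part zero. At most one of $a_1,\dots,a_k$ is active at a time. So for any choice of weights, the integrated weight of $a_i$ is $\mu_i/(MH)$. Take $\kappa_0=1/(MH)$. On $[T_0,T]$ we also have
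$$(a_i-c)^Tz=MH(v_i^Tw-u_0)\le-3\qquad(i\le k). \tag{6}$$

*Step 5: the design, and the end of the path.* Forward stagewise may use the negatives of the columns, and it continues until the residual is zero. Two extra rows ensure that neither fact disturbs the result.

Let $A=\max_j\|a_j\|_1$, and let $R$ be an integer bounding $\|z(0)\|$ for all admissible $w^0$. Put
$$D=d'(R+AT+1),\quad\epsilon=\frac1{100AD},\quad Z=D\big(R+D(T+1)\big),\quad S=4Z/\epsilon .$$
The columns of $X_0$ are of three types:
$$\text{main: }(a_j,\,2S,\,-2S),\qquad\text{second: }(\pm De_i,\,S,\,0),\qquad\text{third: }(\pm De_i,\,0,\,S),$$
with $i\le d'$. The response is $y=\big(z(0),\,S(8+2T),\,S(4-2T)\big)$. There are $d'+2$ rows and more than $4d'$ columns. The last two types give $\|X_0^Tr\|_\infty\ge\|r\|_\infty$.

Write $r=(z,S\pi_1,S\pi_2)$. Up to time $T+1$, the $z$ part contributes at most $Z$ in magnitude to any inner product. After division by $S^2$, the inner products of the three types are therefore within $\epsilon/4$ of
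$$2\pi_1-2\pi_2,\qquad\pi_1,\qquad\pi_2 .$$
We follow the residual path, which is unique, through three phases.

*Up to $t_1=T-\epsilon/6$.* Let $z$ follow the path of Steps 3 and 4, using main columns only. Then $\pi=(8+2(T-t),\,4-2(T-t))$. The main level is $8+8(T-t)$, which exceeds the other two levels in absolute value by at least $6(T-t)\ge\epsilon$. So only main columns, with positive sign, are active, and this is the residual path. This proves (a) and (d), and (b) up to time $t_1$.

*From $t_1$ to $t_2=t_1+2\epsilon$.* Each coordinate of $\pi$ has speed at most $2$, so $\pi$ stays within $5\epsilon$ of $(8,4)$ in each coordinate. Only main and second-type columns, with positive sign, can be active. They reduce $\pi_1-2\pi_2$ at rates $6$ and $1$. This quantity equals $\epsilon$ at $t_1$, so it is negative at $t_2$. Meanwhile $z$ moves by at most $2\epsilon D$, and the left side of (6) changes by at most $4\epsilon AD<1$. Hence the first $k$ columns stay inactive.

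*After $t_2$.* Let $z$ follow the descent path of $\{\pm De_i\}$, and let $\pi$ follow that of $\{\pm e_1,\pm e_2\}$. Each of these paths shrinks its largest coordinates equally. Products of their weights realize the joint motion with signed columns of the last two types. The columns used have inner product $D\|z\|_\infty+S^2\|\pi\|_\infty$.

Here $\pi_1$ falls to $\pi_2$, and then both fall to zero. So $\pi_2\le\pi_1<2\pi_2$, and hence $|2\pi_1-2\pi_2|<\pi_1$, until $\pi=0$. Also $|a_j^Tz|<D\|z\|_\infty$ unless $z=0$. Thus no main column of either sign is active while $r\ne0$. This confirms the path and completes (b).

The phase lasts $\max(\|\pi(t_2)\|_1,\|z(t_2)\|_1/D)$. The first term lies in $[11.9,12.1]$ and the second is at most $1$, which proves (c). □

### A.2. Proof of Theorem 4

*Step 1: a program with a larger output.* Let the formula be $Q_1b_1\cdots Q_nb_n\,\psi(b)$. Put $\varsigma=1$ if it is true and $\varsigma=-1$ if not. We use an output cell $w_1$, cells $V,A_1,\dots,A_n$, a reservoir $\rho$, and scratch cells. Initially $\rho=1$ and $w_1=-2\gamma$, with $\gamma$ chosen below. All other cells are empty.

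To *tap* the reservoir, project onto the hyperplane $\rho=2^nV$. If $V$ is empty, this multiplies $\rho$ by $(1+4^{-n})^{-1}$ and leaves $V=2^{-n}\rho$. After at most $2^n$ taps we still have $\rho\ge1/2$.

For each assignment $b$, in lexicographic order, do the following.

1. If $\psi(b)$ is true, tap the reservoir.
2. For $i=n,n-1,\dots$, as long as $b_i=1$, use Lemma 2 to replace $(V,A_i)$ by a fixed positive multiple of $(\min(V,A_i),0)$ if $Q_i=\forall$, or of $(\max(V,A_i),0)$ if $Q_i=\exists$.
3. On reaching an $i$ with $b_i=0$, copy $V$ to $A_i$ and erase $V$.

This is depth-first evaluation, in which $A_i$ stores the branch $b_i=0$ until the branch $b_i=1$ is finished. Let $\kappa\in(0,1]$ be the smaller of the two fixed multiples. By induction, a false subformula receives the value $0$, and a true one with $j$ quantifiers receives at least $2^{-n-1}(\kappa/2)^j$.

Take $4\gamma=2^{-n-1}(\kappa/2)^n$, and finish by averaging $V$ with $w_1$. Then $\varsigma w_1^{\rm end}\ge\gamma$.

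Pad the blocks to a common length, and the program to a power of two. Each instruction is computable in polynomial time from its position, so this is a program in the sense of Definition 2. Scale down $w^0$ and $\gamma$ together to meet the hypothesis of Proposition 1. The number $\gamma\le1$ still has polynomially many bits.

Apply the proposition with $T=1000(T_0+20)$. We obtain an $N_0\times p_0$ matrix $X_0$, a response $y$, and a residual path with
$$\varsigma\,r_1(t)\ge\gamma\qquad(T_0\le t\le T-1). \tag{7}$$

*Step 2: the design.* Choose integers $Y\ge\|y\|$ and $R\ge2+\max_j\|\mathbf x_j\|$. Put
$$d=N_0+2p_0+1,\qquad\zeta=\min\Big(\frac\gamma2,\frac1{4dR}\Big).$$
Let $\delta$ be the reciprocal of an integer, with $4(T+13)\delta Y\le\zeta^2$. Choose an integer $W\ge RY/\zeta$ so large that $\bar\alpha=2RY/W^2$ satisfies $2R^2\bar\alpha\le\delta\gamma$. All these numbers can be taken with polynomially many bits.

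Split each column $\mathbf x_j$ into $\mathbf x_j+\delta e_1$ and $\mathbf x_j-\delta e_1$, with *labels* $+1$ and $-1$. For each split column $\mathbf x$, choose a rational vector $q$, in rows of its own, with $\|\mathbf x\|^2+\|q\|^2=R^2$. This is done as in the proof of Theorem 1, after scaling by $1/\delta$. Note that $1\le\|q\|\le R$.

The new design has the four columns $(\mathbf x,\pm q,\pm W)$ for each $\mathbf x$, and the response is $(y,0,0)$. All columns share the last row and have the same length. Let $x_*$ list their labels. Appending the negative of every row centers the data and does not affect the coefficients, so we omit those rows from the notation.

The shared last row will force the steps to be small, even when $\nu=1$.

*Step 3: bounds on the steps.* Let $\nu\in(0,1]$. Write the boosting residual as $(\hat z,\omega)$, where $\omega$ is its last coordinate and $\hat z=(\hat r,\hat s)$. Let $\lambda$ be its largest inner product with a signed column. The step length is $\alpha=\nu\lambda/(R^2+W^2)$. We interpolate linearly, using accumulated step length as time. The residual norm never increases.

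The greedy choice takes the signs of $q$ and $W$ so that the corresponding residual coordinates move toward zero. We have $\lambda\le RY+W|\omega|$, and so $\alpha W\le RY/W+|\omega|$. Induction over the steps gives
$$|\omega|\le RY/W\le\zeta,\qquad\alpha\le\bar\alpha\le1,\qquad|q^T\hat s|\le R^2\bar\alpha\ \text{ for every }q. \tag{8}$$

The residual has $d$ orthonormal coordinates: those of $\hat r$, one along each $q$, and $\omega$. The hull of the signed columns contains $\pm(\mathbf x_j,0,0)$, $\pm(0,q,0)$ and $\pm(0,0,W)$. Since $\|X_0^T\hat r\|_\infty\ge\|\hat r\|_\infty$, it follows that $\lambda\ge\|(\hat z,\omega)\|/\sqrt d$.

A step reduces the squared residual norm by $(2-\nu)\alpha\lambda$, and hence reduces the norm by at least $\alpha/(2\sqrt d)$. Therefore, at the start of any step,
$$\text{total length of all remaining steps}\ \le\ 2\sqrt d\,\|(\hat z,\omega)\|. \tag{9}$$
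The total length $\hat L$ is thus finite, and the coefficients converge. Since $\alpha\to0$, we have $\lambda\to0$, and the limiting residual is zero.

*Step 4: boosting follows the exact path.* Apply (2) to $\hat z$ and $z(t)=(r(t),0)$, using the family $(\pm\mathbf x_j,0)$. The first bracket is at most $\delta Y$. The second is at most $0$ at the start of a step, because each vector of this family is an average of available directions for $\hat z$. During the step it grows by at most $2R^2\bar\alpha\le\delta Y$. By the choice of $\delta$,
$$\|\hat z(t)-z(t)\|\le\zeta\qquad\text{for }t\le\min(\hat L,T+13). \tag{10}$$

Since $\|r(t)\|\ge1$ up to time $T-1$, this forces $\hat L>T-1$. If $\hat L>T+13$, the residual norm at time $T+13$ is at most $2\zeta$, because $r(T+13)=0$. Then (9) gives $\hat L\le T+15$.

Consider a step that starts in $[T_0,T-1]$. Leave out the common term $W|\omega|$. By (10), the inner product of each signed column then differs from that of its parent with $r(t)$ by at most $R\zeta+\delta Y<1$. By Proposition 1(d), the chosen column has a main parent, and its coefficient increases.

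By (7) and (10), $\varsigma\hat r_1\ge\gamma/2$. Among the columns with that parent, those labeled $\varsigma$ gain at least $\delta\gamma$ over the others from the first row. With the best sign of $q$, they lose at most $R^2\bar\alpha<\delta\gamma$ from the padding rows, by (8). So the chosen column has label $\varsigma$.

These steps have total length $P\ge T-T_0-2$. All other steps together have length at most $T_0+17\le P/999$. Hence
$$\frac{\varsigma\,x_*^T\hat\beta}{\|\hat\beta\|_1}\ge\frac{P-P/999}{P+P/999}>0.99 .$$

Finally, let $\nu=0$. Lemma 3 gives $\hat s=0$ and $\omega=0$. The residual norm decreases at rate $\lambda/\|\hat z\|\ge1/\sqrt d$, so (9) holds at all times. The second bracket in (2) is never positive. Step 4 now applies with integrated weights in place of step lengths. □
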